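# Patching framed bundles: a short proof of Santos's bar construction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos proved that, in charges 1 and 2, the moduli space of framed bundles on a blown-up projective plane is a bar construction. We give a short proof, with his spaces and his maps, by identifying his gluing maps with ordinary patching of bundles over a pencil of lines. The method also gives a version of the theorem in every charge.

## 1. Introduction

Fix a rank $r\ge1$. For a finite set $I\subset\mathbb C^2=\mathbb P^2\setminus L_\infty$, let $M^I_k$ be the moduli space of rank $r$ holomorphic bundles on the blow-up of $\mathbb P^2$ at $I$, with $c_1=0$, charge $c_2=k$, and a trivialization on $L_\infty$. Put $M^I=\bigsqcup_kM^I_k$, $M^x=M^{\{x\}}$ and $A=M^\emptyset$. Throughout, *equivalence* means homotopy equivalence.

**Theorem A** (Santos [S, Theorem 1.1]). *Let $k\in\{1,2\}$ and $I=J\sqcup K$. Pull-back and Santos's gluing maps $\boxplus$ induce equivalences*

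$$\text{(a)}\quad B\Big(A,\prod_{x\in I}A,\prod_{x\in I}M^x\Big)_k\to M^I_k,\qquad\qquad\text{(b)}\quad B(M^J,A,M^K)_k\to M^I_k.$$

The gluing maps are recalled in §3 and the bar constructions in §4.

**Previous work.** The only proof I know is that of [S, §§6–8], which builds on [S05]. It constructs $\boxplus$ using charge-two monads on the blow-up, the Donaldson–Uhlenbeck and Gieseker compactifications, and continuity of direct images. It then reduces to $\#I\le2$, compares (a) with (b) through a trisimplicial space, and applies an open cover from [S05].

**What is new.** We show that $\boxplus$ is patching of bundles that jump on different lines of a pencil. Every summand of the bar constructions then becomes an explicit open subset of $M_k^I$, and Theorem A follows from Mayer–Vietoris. No compactification, reduction to two points, or multisimplicial comparison is needed. Monads appear only to match our maps with Santos's formula. We take only definitions from [S].

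Sections 2–4 contain the whole proof. Section 5, which that proof does not use, gives an analogue for all $k$. To my knowledge this was not known for $k>2$.

Describing instantons by their jumping lines is due to Hurtubise [Hu] and Boyer–Hurtubise–Mann–Milgram [BHMM]. For $I=\emptyset$, Lemma 2 is the factorization property of [BFG, §6]. The charge-one cover used below, and the three-set cover when $\#I=2$, appear in [S05].

**Standard facts.** Besides Riemann–Roch, cohomology and base change, and invariance of domain, we use the following.

* **(F1)** $M^I_k$ is a fine moduli space, smooth and quasi-projective of pure dimension $2rk$ [BM, §§3–4]. It carries its classical topology.
* **(F2)** Pull-back along the blow-up of a point identifies bundles on a smooth surface with bundles on the blow-up that are trivial on the exceptional curve [Bu, Lemma 2.2].
* **(F3)** Homotopy colimits preserve termwise equivalences. For a finite open cover of a manifold, the homotopy colimit of the diagram of intersections maps to the manifold by an equivalence [Ha, Propositions 4G.1 and 4G.2].

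## 2. Patching

Use coordinates $[z_1:z_2:z_3]$ with $L_\infty=\{z_3=0\}$, and put $z=z_1/z_3$, $w=z_2/z_3$. As in [S], choose them so that $z$ is injective on $I$. We identify $I$ with $z(I)\subset\mathbb C$.

Let $X$ be the blow-up of $\mathbb P^2$ at $I$ and at $[0:1:0]$. Then $z$ extends to a flat morphism $p:X\to\mathbb P^1$ with reduced connected fibres $F_\zeta$. The exceptional curve $S$ over $[0:1:0]$ is a section. The exceptional curve $L_x$ over $x\in I$ lies in $F_x$, and $F_\infty$ is the strict transform of $L_\infty$.

A trivialization on $S$ or on $F_\infty$ is determined by its value at $S\cap F_\infty$. So by (F2), a point of $M^I$ is the same as a bundle $E$ on $X$ that has trivial determinant, is trivial on $F_\infty$, and is equipped with a trivialization on $S$.

For $J\subset I$, pull-back $M^J_k\to M^I_k$ is a continuous injection between manifolds of equal dimension, hence an open embedding. We therefore identify

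$$M^J=\{E\in M^I: E|_{L_x}\text{ is trivial for all }x\notin J\}.\tag{1}$$

We will use the following observation twice.

$(*)$ *Over a union of fibres, a map between rank $r$ bundles with trivial determinants is invertible if it is invertible along $S$.* Indeed, its determinant is constant on each fibre.

Let $Z(E)\subset\mathbb C$ be the set of $\zeta$ for which $E|_{F_\zeta}$ is nontrivial.

**Lemma 1.** *Let $E\in M^I_k$. The sheaf $R^1p_*E(-S)$ has support $Z(E)$ and length $k$. Over $\mathbb P^1\setminus Z(E)$, the trivialization on $S$ extends uniquely to a trivialization of $E$. In an algebraic family, the sets $Z(E)$ form a closed subset and these trivializations are algebraic.*

*Proof.* On every fibre $F$ we have $\chi(E(-S)|_F)=0$, since this holds on $F_\infty$. So $H^1(F,E(-S))=0$ if and only if evaluation $H^0(F,E)\to E_{S\cap F}$ is bijective. By $(*)$, this happens if and only if $E|_F$ is trivial. The top direct image $R^1p_*$ commutes with base change, so its support is $Z(E)$. The same holds in families, which gives closedness. In particular $Z(E)$ is finite, as it omits $\infty$.

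The sheaf $p_*E(-S)$ is torsion-free and generically zero, hence zero. By Leray and Riemann–Roch, the length of $R^1p_*E(-S)$ is

$$-\chi(E(-S))=k-r\chi(\mathcal O_X(-S))=k.$$

Away from $Z(E)$ we have $H^1(F,E)=0$, so $p_*E$ is locally free and commutes with base change. Hence $p^*p_*E\to E$ and $p_*E\to E|_S=\mathcal O^r$ are isomorphisms there, also in families. They give the unique extension. ∎

Let $\delta(E)$ be the divisor of local lengths of $R^1p_*E(-S)$. It is effective of degree $k$, with support $Z(E)$. In particular $M_0^I$ is a point. Since $L_x\subset F_x$,

$$E|_{L_x}\text{ nontrivial}\ \Longrightarrow\ x\in Z(E).\tag{2}$$

For an open set $U\subset\mathbb C$ put

$$M^J(U)=\{E\in M^J:Z(E)\subset U\}.$$

This set is open, by Lemma 1 and the compactness of $\mathbb P^1\setminus U$. In particular $\delta:M^I_1\to\mathbb C$ is continuous.

Suppose $Z(E)\cap Z(E')=\emptyset$. Define $E\cdot E'$ to be $E$ over $\mathbb P^1\setminus Z(E')$ and $E'$ over $\mathbb P^1\setminus Z(E)$, patched on the overlap by the trivializations of Lemma 1. The trivializations on $S$ patch, and so do their unique extensions to $\det E$ and $\det E'$. Thus $E\cdot E'\in M^I$. By the uniqueness in Lemma 1, it is the only point of $M^I$ with these two restrictions, as bundles trivialized on $S$.

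This partial product is associative and commutative, and its unit is the trivial bundle. It adds the divisors $\delta$, and hence the charges. By (1), $E\cdot E'$ lies in $M^J$ if and only if both factors do.

**Lemma 2.** *For disjoint open sets $U,V\subset\mathbb C$, patching is a homeomorphism*

$$\bigsqcup_{i+j=k}M_i^J(U)\times M_j^J(V)\longrightarrow M_k^J(U\sqcup V).$$

*Proof.* Let $E$ lie in the target, and put $Z=Z(E)$. Patch $E$ over $\mathbb P^1\setminus(Z\cap V)$ with the trivial bundle over $\mathbb P^1\setminus(Z\cap U)$. This gives a point of $M^J(U)$. Exchanging $U$ and $V$ gives a point of $M^J(V)$. This construction is inverse to the product, which is therefore bijective.

By Lemma 1 we can patch the universal families over the Zariski open set of pairs with $Z(E)\cap Z(E')=\emptyset$. So the product is continuous by (F1). Both sides are complex manifolds of dimension $2rk$, so invariance of domain makes it a homeomorphism. ∎

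**Lemma 3.** *If $U\subset V$ are contractible open sets containing $J$, then $M^J_1(U)\to M_1^J(V)$ is an equivalence.*

*Proof.* Translation in $z$ identifies $A_1(U)$ with $U\times\{E\in A_1:\delta(E)=0\}$. So $A_1(U)\to A_1(V)$ is an equivalence. By (2), $M_1^J(V)$ is the union of the open sets $M_1^J(U)$ and $A_1(V)$, whose intersection is $A_1(U)$. Apply (F3). ∎

## 3. Santos's gluing is patching

By [D], a point of $A_k$ is represented by matrices $(a_1,a_2,b,c)$ with $[a_1,a_2]+bc=0$. The bundle is $\ker\nu/\operatorname{im}\mu$, where, for $\xi,u,v\in\mathbb C^k$ and $s\in\mathbb C^r$,

$$\mu\xi=\big((z_1-a_1z_3)\xi,\ (z_2-a_2z_3)\xi,\ z_3c\xi\big),$$
$$\nu(u,v,s)=-(z_2-a_2z_3)u+(z_1-a_1z_3)v+z_3bs.$$

On $S$ we have $z_1=z_3=0$, and the trivialization is the coordinate $s$.

For charge-one data $m=(\alpha,\beta,b,c)$ and $m'=(\alpha',\beta',b',c')$ with $\alpha\ne\alpha'$, Santos [S, §7] sets $f(m)=\alpha$ and

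$$m\boxplus m'=\left(\begin{pmatrix}\alpha&0\\0&\alpha'\end{pmatrix},\begin{pmatrix}\beta&\gamma\\ \gamma'&\beta'\end{pmatrix},\begin{pmatrix}b\\b'\end{pmatrix},\begin{pmatrix}c&c'\end{pmatrix}\right),\qquad \gamma=\frac{bc'}{\alpha'-\alpha},\quad\gamma'=\frac{b'c}{\alpha-\alpha'}.$$

On blow-ups, his $f$ and $\boxplus$ are continuous extensions of these maps along the inclusions (1). Gluing with a factor of charge zero is pull-back.

**Lemma 4.** *These continuous extensions are $f=\delta$ and $E\boxplus E'=E\cdot E'$.*

*Proof.* First consider bundles on $\mathbb P^2$, and write $E_m$ for the bundle of $m$. The map $s\mapsto(0,-bs/(z-\alpha),s)$ lands in $\ker\nu$. By $(*)$ it trivializes $E_m$ away from $F_\alpha$. So $\delta(E_m)=\alpha$.

Let $\mu,\nu$ belong to $m$, and $\mu'',\nu''$ to $m\boxplus m'$. Away from $F_{\alpha'}$ define

$$\phi(u,v,s)=\Big((u,0),\ \Big(v,-\frac{\gamma'u+b's}{z-\alpha'}\Big),\ s\Big).$$

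Substitution gives $\nu''\phi=(\nu,0)$. Using $b'c=(\alpha-\alpha')\gamma'$, it also gives $\phi\mu\xi=\mu''(\xi,0)$. So $\phi$ induces a map $E_m\to E_{m\boxplus m'}$ away from $F_{\alpha'}$. It respects the trivializations on $S$, so it is an isomorphism by $(*)$. Symmetrically, $E_{m'}\cong E_{m\boxplus m'}$ away from $F_\alpha$. Hence $E_{m\boxplus m'}=E_m\cdot E_{m'}$.

Since $\delta$ and patching are continuous, it remains to see that $A_1$ is dense in $M_1^I$. By (2), we may take $I=\{x\}$. In King's description [BS, §3.2], $M_1^x$ is a quotient of an open subset of $\{(a_1,a_2,d,b,c):bc=0\}$, where $a_1,a_2,d$ are scalars. The subset $A_1$ is given by $d\neq0$, so it is dense. ∎

## 4. Proof of Theorem A

### The bar constructions

Let $G$ be a graded monoid, with a right module $P$ and a left module $Q$, each a point in degree zero. After discarding degenerate simplices, $B(P,G,Q)_k$ is the homotopy colimit of the spaces

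$$P_{s_0}\times G_{s_1-s_0}\times\dots\times G_{s_n-s_{n-1}}\times Q_{k-s_n},\tag{3}$$

indexed by the nonempty subsets $\{s_0<\dots<s_n\}$ of $\{0,\dots,k\}$. Omitting an index multiplies two adjacent factors. Only the structure in degrees at most $k$ is involved.

Write $\operatorname{hpo}$ for the homotopy pushout, that is, the double mapping cylinder. Then

$$B_1=\operatorname{hpo}(P_1\leftarrow G_1\to Q_1),\qquad B_2=\operatorname{hpo}\big(P_2\leftarrow T(G)\to T(Q)\big),$$

where $T(Q)=\operatorname{hpo}(P_1\times Q_1\leftarrow G_1\times Q_1\to Q_2)$, and $T(G)$ is defined likewise.

To make the charge-two products defined, Santos confines the charge-one factors to Jordan domains in $\mathbb C$. They satisfy the following conditions.

* In (a), the $U_x$ are pairwise disjoint, $x\in D_x\subset U_x$, $C_x\subset C\cap U_x$, and $C\cap D_x=\emptyset$.
* In (b), $U_J\cap U_K=\emptyset$, $J\cup C_J\subset U_J$, and $K\cup C_K\subset U_K$.

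We allow any contractible open sets with these properties. By Lemma 4, his seven spaces (3) are the following [S, §§8.3–8.4].

| | (a) | (b) |
|---|---|---|
| $P_2$ | $A_2$ | $M_2^J$ |
| $P_1\times Q_1$ | $\bigsqcup_xA_1(C)\cdot M^x_1(D_x)$ | $M_1^J(U_J)\cdot M_1^K(U_K)$ |
| $G_1\times Q_1$ | $\bigsqcup_{x,y}A_1(C_y)\cdot M_1^x(D_x)$ | $A_1(C_J)\cdot M_1^K(U_K)$ |
| $Q_2$ | $\bigsqcup_xM_2^x\sqcup\bigsqcup_{x<y}M_1^x(U_x)\cdot M_1^y(U_y)$ | $M_2^K$ |
| $P_1\times G_1$ | $\bigsqcup_xA_1(C)\cdot A_1(D_x)$ | $M_1^J(U_J)\cdot A_1(C_K)$ |
| $G_1\times G_1$ | $\bigsqcup_{x,y}A_1(C_y)\cdot A_1(D_x)$ | $A_1(C_J)\cdot A_1(C_K)$ |
| $G_2$ | $\bigsqcup_xA_2\sqcup\bigsqcup_{x<y}A_1(U_x)\cdot A_1(U_y)$ | $A_2$ |

Here $<$ is any order on $I$, and Lemma 2 identifies each product with an open subset of $M_2^I$. **On each summand, the face maps and the map to $M_2^I$ are inclusions.** In (a), the summand $(x,y)$ of $G_1\times Q_1$ maps to the summand $x$ of $P_1\times Q_1$. In $Q_2$, it maps to $M_2^x$ if $x=y$, and to the summand of the pair $\{x,y\}$ otherwise.

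### Charge one

Suppose that open sets $V_1,\dots,V_q$ of a manifold contain an open set $V_0$, and that $V_i\cap V_j=V_0$ for $i\ne j$. Adding one set at a time, (F3) gives an equivalence

$$\operatorname{hpo}\Big(V_0\leftarrow\bigsqcup_{i=1}^qV_0\to\bigsqcup_{i=1}^qV_i\Big)\xrightarrow{\ \simeq\ }V_0\cup\dots\cup V_q.\tag{4}$$

By (2), a bundle of charge one is nontrivial on at most one $L_x$. So (a) is (4) for the sets $A_1$ and $M_1^x$. Likewise (b) is (F3) for the cover $M_1^I=M_1^J\cup M_1^K$, whose intersection is $A_1$. Santos also allows these spaces to be restricted to Jordan domains. By Lemma 3 this changes nothing.

### Charge two, part (b)

By Lemma 3 we may enlarge $C_J$ to $U_J$ and $C_K$ to $U_K$. Column (b) is then exactly the diagram of intersections of the three open sets

$$M_2^J,\qquad M_1^J(U_J)\cdot M_1^K(U_K),\qquad M_2^K.$$

By (2), a bundle outside the first and third sets has one point of $\delta$ in $K$ and the other in $J$. By Lemma 2 and (2), it lies in the second set. So the three sets cover $M_2^I$, and (F3) applies.

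### Charge two, part (a)

We may assume $I\ne\emptyset$. Put

$$N=\bigcup_xM_2^x,\qquad W_{xy}=M_1^x(U_x)\cdot M_1^y(U_y)\quad(x\neq y),\qquad W=\bigsqcup_{x<y}W_{xy}.$$

The sets $W_{xy}$ with $x<y$ are disjoint, so $W$ is an open subset of $M_2^I$. A bundle outside $N$ is nontrivial on two curves $L_x$ and $L_y$, and so lies in $W_{xy}$. Thus $M_2^I=N\cup W$.

We first simplify $T(Q)$. Its cylinders with $x=y$ form the spaces

$$H_x=\operatorname{hpo}\big(A_1(C)\cdot M_1^x(D_x)\leftarrow A_1(C_x)\cdot M_1^x(D_x)\to M_2^x\big).$$

The left arrow is an equivalence by Lemma 3, so the natural map $H_x\to M_2^x$ is one too. The remaining cylinders give

$$T(Q)=\operatorname{hpo}\Big(\bigsqcup_xH_x\leftarrow\bigsqcup_{x\ne y}A_1(C_y)\cdot M_1^x(D_x)\to W\Big).$$

Replace $H_x$ by $M_2^x$. By Lemma 3, we may also enlarge each middle summand to $A_1(U_y)\cdot M_1^x(U_x)=M_2^x\cap W_{xy}$. Do the same for $T(G)$, with $A$ in place of each $M^x$. These replacements commute with $T(G)\to T(Q)$ and with the maps to $A_2$ and $M_2^I$.

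Hence $B_2$ is equivalent, over $M_2^I$, to the space obtained from the following diagram by taking the homotopy pushout of each row and then of the resulting column:

$$\begin{array}{ccccc}
A_2&\leftarrow&A_2\cap W&=&A_2\cap W\\
\uparrow&&\uparrow&&\|\\
\bigsqcup_xA_2&\leftarrow&\bigsqcup_{x\ne y}(A_2\cap W_{xy})&\to&A_2\cap W\\
\downarrow&&\downarrow&&\downarrow\\
\bigsqcup_xM_2^x&\leftarrow&\bigsqcup_{x\ne y}(M_2^x\cap W_{xy})&\to&W.
\end{array}$$

Taking columns first gives a homeomorphic space. By (4), the left column gives $N$. The right column gives $W$. Since $W_{xy}\subset M^{\{x,y\}}$, the set $N\cap W_{xy}$ is the union of $M_2^x\cap W_{xy}$ and $M_2^y\cap W_{xy}$, which meet in $A_2\cap W_{xy}$. So by (4), applied to each pair $x<y$, the middle column gives $N\cap W$.

The map in (a) is therefore equivalent to

$$\operatorname{hpo}(N\leftarrow N\cap W\to W)\longrightarrow N\cup W=M_2^I,$$

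which is an equivalence by (F3). This completes the proof of Theorem A. ∎

## 5. Every charge

We now construct strictly associative models in all degrees, for which the bar construction is itself the diagram of an open cover. The idea of cutting along lines that avoid a configuration is familiar from the work of Segal and McDuff on configuration spaces.

First, *we may prescribe arbitrary distinct values of $z$ on $I$.* For a polynomial $g$, the shear $(z,w)\mapsto(z,w+g(z))$ identifies $p^{-1}(\mathbb C)$ with the corresponding surface for the sheared set $I'$, and is the identity on $S$. Transport $E$ by the shear, and patch with the trivial bundle over $\mathbb P^1\setminus Z(E)$. This operation is invertible, preserves $\delta$ and works in families. So $M^I\cong M^{I'}$, compatibly with (1). Choose $g$ to give $w$ the prescribed values, and then exchange $z$ and $w$.

The next lemma replaces Lemma 3.

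**Lemma 5.** *Let $U\subset\mathbb C$ be open.*

1. *If $U$ is star-shaped about $\zeta$ and $J\subset\{\zeta\}$, then $M^J(U)\to M^J$ is an equivalence.*
2. *Let $H\subset\mathbb C$ be closed and disjoint from $J$, with open $\varepsilon$-neighbourhood $H_\varepsilon$. If $U\cap H_\varepsilon$ and $(U\cap H_\varepsilon)\setminus H$ are star-shaped for all small $\varepsilon>0$, then $M^J(U\setminus H)\to M^J(U)$ is an equivalence.*

*Proof.* (1) Take $\zeta=0$. The maps $(z,w)\mapsto(tz,w)$, for $0<t\le1$, act on $M^J$ and preserve $M^J(U)$. A compact subset of $M^J$ lies in some $M^J(\{|z|<R\})$, so it is carried into $M^J(U)$ for small $t$. Thus the inclusion is a weak equivalence of manifolds, hence an equivalence.

(2) Fix $k$ and small numbers $0<\varepsilon_0<\dots<\varepsilon_k$, with $H_{\varepsilon_k}\cap J=\emptyset$. Let $O_s$ be the open set of $E\in M_k^J$ such that no point of $Z(E)$ has distance exactly $\varepsilon_s$ from $H$. These $k+1$ sets cover, because $\#Z(E)\le k$.

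Consider an intersection of some of them, with least index $s$. By Lemma 2, our inclusion restricts there to the degree $k$ part of

$$A\big((U\cap H_{\varepsilon_s})\setminus H\big)\times M^J(U')\to A(U\cap H_{\varepsilon_s})\times M^J(U')$$

for some open set $U'$. This is an equivalence by part 1. Apply (F3). ∎

Fix $k$. In case (a), assume $I\neq\emptyset$ and set $J=\emptyset$, $K=I$. In both cases place $J$ in $\{\operatorname{Re}z<0\}$ and $K$ in $\{\operatorname{Re}z>k\}$, with distinct imaginary parts.

In case (a), let $\Lambda$ be the complement of $\#I-1$ horizontal lines, chosen so that each component contains one point of $I$. In case (b), let $\Lambda=\mathbb C$. Put $\Omega=\Lambda\cup\{\operatorname{Re}z<0\}$, and for $j\geq0$ define

$$\begin{aligned}
P_j&=M_j^J(\Omega\cap\{\operatorname{Re}z<j\}),\\
G_j&=A_j(\Lambda\cap\{0<\operatorname{Re}z<j\}),\\
Q_j&=M_j^K(\Lambda\cap\{\operatorname{Re}z>k-j\}).
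\end{aligned}$$

Let $\tau_t:A\to A$ be induced by $z\mapsto z+t$. Define $P_i\times G_j\to P_{i+j}$ and $G_i\times G_j\to G_{i+j}$ by $(E,E')\mapsto E\cdot\tau_iE'$. Define $G_i\times Q_j\to Q_{i+j}$ by $(E,E')\mapsto(\tau_{k-i-j}E)\cdot E'$. These operations are strictly associative and unital. In case (a), multiplication in $G$ and its action on $Q$ take place separately in each component of $\Lambda$.

**Theorem B.** *As graded spaces, $(P,G,Q)$ is equivalent to $(A,\prod_xA,\prod_xM^x)$ in case (a), and to $(M^J,A,M^K)$ in case (b). For every $k$, patching induces an equivalence $B(P,G,Q)_k\to M_k^I$.*

*Proof.* Lemma 5(2) allows us to remove from $\mathbb C$ a closed half-plane containing no blown-up point. It also allows us to remove, one at a time, the horizontal rays that form $\mathbb C\setminus\Omega$, either from $\mathbb C$ or from $\{\operatorname{Re}z<j\}$. Indeed, for such a ray $H$ and small $\varepsilon$, the set $U\cap H_\varepsilon$ is convex. Removing $H$ leaves it star-shaped about a point just to the left of the ray's endpoint.

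Together with Lemmas 2 and 5(1), this proves the first assertion. It also shows that $M^I_k(\Omega)\to M^I_k$ is an equivalence.

For $0\le s\le k$, let $V_s\subset M_k^I(\Omega)$ be the open set on which $\delta$ has $s$ points with $\operatorname{Re}z<s$ and $k-s$ points with $\operatorname{Re}z>s$, counted with multiplicity. By Lemma 2, the map

$$(E_0,\dots,E_{n+1})\mapsto E_0\cdot\tau_{s_0}E_1\cdots\tau_{s_{n-1}}E_n\cdot E_{n+1}$$

identifies the space (3) with $V_{s_0}\cap\dots\cap V_{s_n}$, and turns the face maps into inclusions.

By (F3), it remains to check that the $V_s$ cover. Let $\rho_1\le\dots\le\rho_k$ be the real parts of the points of $\delta(E)$, and put $\rho_0=-\infty$. Take the largest $s$ with $\rho_s<s$. Then either $s=k$ or $\rho_{s+1}\ge s+1$. In both cases $E\in V_s$. ∎

Conjecture 1 of [S] concerns infinite rank and uses Whitney sum in place of patching. We do not compare those two products here, and so do not claim that conjecture.
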